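# The generalized $\mathcal F$-statistic without a population model: near-optimal searches for multiple GW pulsars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutler and Schutz extended the $\mathcal F$-statistic to a collection of known pulsars by adding the statistics of its members. Weighted, hierarchical and rank-truncated versions have followed. The most powerful search, however, depends on the unknown distribution of ellipticities. Here we show that this distribution need not be known when the false-alarm probability $e^{-L}$ is small. We maximize the likelihood over all ellipticity distributions, with a threshold set by the Hirsch index of the observed signal-to-noise ratios. For every catalog and every distribution, this test falls short of the Neyman–Pearson detection probability by at most $L^{-3/10}$ times a logarithmic factor. No test has a better exponent. For each of the earlier approaches we exhibit a population that it misses and the new test detects, both with probability tending to one. For a uniform disk we find the optimal detection time to leading order; its ratio to that of the brightest source tends to zero.

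## I. Introduction

The $\mathcal F$-statistic [1] is the log-likelihood ratio of a continuous gravitational wave (GW), maximized over four unknown amplitudes. Cutler and Schutz [2] (CS below) extended it to detector networks and to collections of known pulsars. Their collection statistic is the sum $\sum_i 2\mathcal F_i$. At a 1% false-alarm (FA) probability, they estimated that a well-chosen collection in a thin disk is detected in about 0.8 of the time needed for its brightest member.

The most powerful statistic is instead the likelihood ratio averaged over the true population [3,4]. It requires the distribution $G$ of ellipticities. Later work has dealt with our ignorance of $G$ in three ways.

1. Fan, Chen and Messenger [5] derived the optimal combination of the $\mathcal F_i$ for given priors and proposed a weighted sum for practical use. Prix's weak-signal statistic [6] is also a weighted quadratic form.
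2. Pitkin, Messenger and Fan [7] took $G$ to be exponential or half-Gaussian and marginalized over its scale. They left nonparametric models to future work.
3. D'Onofrio et al. [8] added only the largest single-pulsar statistics.

None of these is guaranteed to be nearly optimal for the true $G$. We construct one test that is nearly optimal for all $G$ at once, at the same FA probability and observing time. We also determine, up to logarithms, the smallest worst-case loss that any test can have.

Maximizing a likelihood over a mixing distribution is due to Kiefer and Wolfowitz [9]. The closest statistical work is that of Jiang and Zhang [10], who bounded the null tail of this statistic for normal mixtures with a common scale. They showed that it reaches the sparse detection boundary, as higher criticism does [11]; see [12] for recent limit theory. Such results locate where the detection probability passes from 0 to 1. Ours compares the probabilities themselves, uniformly in $G$, for sources at very different distances. Our threshold estimate adapts moment matching [13] and Shtarkov's integral of the maximized likelihood [14].

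Section II fixes notation. Section III defines the test and proves the upper and lower bounds on its loss. Section IV treats the CS disk and compares the test with earlier methods. Section V states the conclusions and their limits.

## II. Notation

We consider $M$ known pulsars in Gaussian noise and use the network inner product of CS. Pulsar $i$ has four basis waveforms $\mathbf h_{ia}$. Their Gram matrix $\Gamma_i$ is nonsingular and consists of two identical $2\times2$ blocks. As in CS, the frequencies are far enough apart that different pulsars have independent noise.

Let $x_i\in\mathbb R^4$ be the vector of outputs $(\mathbf x|\mathbf h_{ia})$, multiplied by $\Gamma_i^{-1/2}$. Then
$$2\mathcal F_i=|x_i|^2,\qquad x_i=\epsilon_i v_i+n_i, \tag{2.1}$$
where the $n_i$ are independent standard normal vectors.

The vector $v_i$ is the signal at unit ellipticity. It depends on the known distance and frequency, and on $\eta=\cos\iota$, the polarization angle $\psi$ and the initial phase. These last three are uniform and independent. The ellipticities $\epsilon_i$ are drawn independently from an **arbitrary** distribution $G$ on $[0,\infty)$. We write $P_G,E_G$ for this model and $P_0,E_0$ for pure noise.

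Let $w_1\ge w_2>0$ be the eigenvalues of one block of $\Gamma_i$, multiplied by the squared strain per unit ellipticity. With $\psi$ measured from a principal axis,
$$|v|^2=\frac{(1+\eta^2)^2}{4}\,(w_1\cos^22\psi+w_2\sin^22\psi)+\eta^2(w_1\sin^22\psi+w_2\cos^22\psi).$$
Put $a^2=w_1+w_2$. Then $w_2/4\le|v|^2\le a^2$ and $E|v|^2=2a^2/5$. Also $|v|^2\ge\eta^2a^2$ and $\partial|v|^2/\partial|\eta|\ge|\eta|a^2$. Hence
$$\text{given }|\eta|\ge\tfrac12,\quad |v|^2/a^2\text{ is at least }\tfrac14\text{ and has density at most }4. \tag{2.2}$$

Set $a_+=\max_i a_i$ and $a_-=\min_i\sqrt{w_{i2}}/2$. The FA probability is $\alpha=e^{-L}$, with $L\ge1$, and we define
$$\ell=1+\ln(ML)+\ln(a_+/a_-).$$
The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

The likelihood ratios are
$$B_i(x;\epsilon)=E_{v_i}e^{\epsilon x\cdot v_i-\epsilon^2|v_i|^2/2},\qquad \Lambda_{G,i}=\int B_i(x_i;\epsilon)\,G(d\epsilon),\qquad Y_G=\sum_i\ln\Lambda_{G,i}.$$
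Completing the square gives $\Lambda_{G,i}\le e^{\mathcal F_i}$.

Let $\Pi_*(G)$ be the largest detection probability of any test with FA probability at most $\alpha$, including tests designed for $G$. Splitting the detection region according to whether $Y_G>t$ gives
$$\Pi_*(G)\le P_G(Y_G>t)+\alpha e^t\quad\text{for every }t. \tag{2.3}$$

In noise, $\mathcal F$ has density $\mathcal Fe^{-\mathcal F}$. The function $U(\mathcal F)=2e^{\mathcal F}/(1+\mathcal F)^3$ therefore satisfies
$$E_0\,U(\mathcal F_i)=E_G\big[U(\mathcal F_i)/\Lambda_{G,i}\big]=1. \tag{2.4}$$

## III. $\mathcal S$-statistic for a Collection with Unknown Ellipticities

### A. Definition and main bound

We maximize over the population:
$$\mathcal S=\sup_G\ \sum_{i=1}^M\ln\int B_i(x_i;\epsilon)\,G(d\epsilon). \tag{3.1}$$
The objective is concave in $G$. Its inputs are the single-pulsar likelihood curves already used in [7].

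Let $H$ be the largest integer $h\ge0$ such that at least $h$ pulsars have $\sqrt{2\mathcal F_i}\ge h$. This is the Hirsch index [15] of the observed signal-to-noise ratios. Define
$$\alpha_h=\frac{\alpha}{(h+1)(h+2)},\qquad y_h=\inf\{y:P_0(\mathcal S>y,\ H=h)\le\alpha_h\},$$
allowing $y_h=-\infty$. We claim a detection when
$$\mathcal S>y_H. \tag{3.2}$$
Since $\sum_h\alpha_h\le\alpha$, the FA probability is at most $\alpha$. The thresholds are fixed by the catalog and the noise, and there are no tuning constants. Write $\Pi_{\mathcal S}(G)$ for the detection probability.

**Theorem 1.** *For every catalog, every $G$ and every $L\ge1$,*
$$\Pi_*(G)-\Pi_{\mathcal S}(G)\le C\,\ell^4L^{-3/10}. \tag{3.3}$$

The loss therefore tends to zero even when the number of pulsars and their range of distances grow like any power of $L$.

The exponent has a simple origin. If about $k$ pulsars have signal-to-noise ratio above $k$, ignorance of $G$ raises the threshold by about $k$. Those pulsars also spread $Y_G$ over a width of at least $k^{5/2}$, while the noise spreads it over at least $\sqrt L$. The loss is the ratio of the rise to the spread, which is largest at $k=L^{1/5}$. The next three subsections prove this.

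### B. Size of the thresholds

**Lemma 1.** *For $0\le h\le M$, we have $y_h\le L+C\ell^3(h+\ell)$.*

*Proof.* Put $r=h+1$ and $\delta=1/(Mr^4)$. We first approximate the functions
$$g_G(\sigma,\xi)=\int e^{-(\xi-\sigma\epsilon)^2/2}\,G(d\epsilon),\qquad a_-\le\sigma\le a_+,\quad|\xi|\le r,$$
by a finite family.

Let $r'=r+\sqrt{2\ln(4/\delta)}\le r+C\sqrt\ell$. Divide the $\epsilon$ axis into cells. The first is $[0,1/a_+)$. The following cells have endpoints in the ratio $1+1/r'$, until an endpoint exceeds $r'/a_-$. The remaining half-line is the last cell. There are $J\le Cr'\ell$ cells.

Fix $\sigma$ and a cell with left endpoint $\epsilon_0$. There are two cases.

* If $\sigma\epsilon_0\ge r'$, the integrand is at most $\delta/4$ on the cell, and we replace it by zero. This always applies to the last cell.
* Otherwise $\sigma\epsilon$ varies by at most 1 on the cell. We replace the integrand by its Taylor polynomial of degree $D-1$ about the midpoint.

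For a standard normal $N$ we have $e^{-u^2/2}=Ee^{iuN}$, so its $D$th derivative is bounded by $E|N|^D\le(2^DD!)^{1/2}$. The Taylor error is thus at most $2^{-D/2}$. This is below $\delta/4$ for some $D\le C\ell$.

The resulting approximation to $g_G$ is linear in at most $JD$ moments of $G$ over the cells. All these approximations lie in a sup-norm ball of radius 2, in a space of dimension at most $JD$. By comparing volumes, a maximal $\delta/2$-separated subset of them has at most $(1+8/\delta)^{JD}$ members. So there is a finite set $\mathcal G$ of distributions, with
$$\ln|\mathcal G|\le C\ell^3(h+\ell),$$
such that every $g_G$ is uniformly within $\delta$ of some $g_{G'}$ with $G'\in\mathcal G$.

Now $\Lambda_{G,i}=E_{v_i}[e^{\xi^2/2}g_G(|v_i|,\xi)]$, where $\xi=x_i\cdot v_i/|v_i|$. Hence, for all pulsars at once,
$$\Lambda_{G,i}\le\Lambda_{G',i}+\delta e^{\mathcal F_i}\quad\text{whenever }|x_i|\le r.$$

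Let $\mathcal F_*=2\ln(4M/\alpha_h)$, so that $\ln\mathcal F_*\le C\ell$. Since $P_0(\mathcal F>t)\le2e^{-t/2}$, we have $P_0(\max_i\mathcal F_i>\mathcal F_*)\le\alpha_h/2$.

If $H=h$, at most $h$ pulsars have $|x_i|>r$. On the event $\{H=h,\ \max_i\mathcal F_i\le\mathcal F_*\}$ it follows that
$$e^{\mathcal S}\le\sum_{G'\in\mathcal G}\ \sum_{|\mathcal A|\le h}\ \prod_{i\in\mathcal A}e^{\mathcal F_i}\mathbf 1_{\mathcal F_i\le\mathcal F_*}\prod_{i\notin\mathcal A}\big(\Lambda_{G',i}+\delta e^{\mathcal F_i}\mathbf 1_{|x_i|\le r}\big).$$
In noise the factors are independent. Those of the first kind have mean $\mathcal F_*^2/2$. Those of the second kind have mean $1+\delta r^4/8\le1+1/M$. The right side therefore has mean at most
$$e^R\equiv e\,|\mathcal G|\,(M+1)^h(\mathcal F_*^2/2)^h.$$
Markov's inequality gives $P_0(\mathcal S>y,H=h)\le\alpha_h/2+e^{R-y}$. Thus $y_h\le R+\ln(2/\alpha_h)$, which is the stated bound. ∎

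### C. Spread of the log-likelihood ratio

We need two bounds on the probability that $Y_G$ lies in a short interval. The first is known in essence [16,17].

**Lemma 2.** *For $t>0$ and $u\ge0$, we have $P_G(t\le Y_G\le t+u)\le(u+1)/\sqrt t$.*

*Proof.* Gozlan et al. [17, Theorem 1.4] proved the following. If $Y$ is a convex function of a standard normal vector and $Ee^Y=1$, then $P(Y\ge t)\le1-\Phi(\sqrt{2t})$ for $t\ge0$. Here $\Phi$ is the standard normal distribution function.

Our $Y_G$ is convex, being the logarithm of a mixture of exponentials of affine functions. Therefore
$$P_G(t\le Y_G\le t+1)\le e^{t+1}\big[1-\Phi(\sqrt{2t})\big]\le\frac{e}{2\sqrt{\pi t}}<\frac1{\sqrt t}.$$
Cover $[t,t+u]$ by unit intervals. ∎

The second bound uses the random orientations. Let $q(j)=\sum_iP_G(\epsilon_ia_i\ge j)$. Let $k=k(G)\le M$ be the smallest positive integer with $q(k)\le k$.

**Lemma 3.** *For $t\le L$ and $u\ge0$, we have $P_G(t\le Y_G\le t+u)\le C(u+k\ell)/k^{5/2}$.*

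*Proof.* We may assume that $k$ is large and $u\le k^{5/2}$, since otherwise the claim is trivial.

Call pulsar $i$ *marked* if $\epsilon_ia_i\ge k-1$ and $|\eta_i|\ge1/2$. The marks are independent, and their expected number is $q(k-1)/2>(k-1)/2$. By Chernoff's bound there are at least $m=\lceil(k-1)/4\rceil$ marks, except with probability $e^{-(k-1)/16}$. Let $\mathcal A$ consist of the first $m$ marked pulsars.

Put $\Delta_i=\mathcal F_i-\ln\Lambda_{G,i}\ge0$. Except with probability $CM^{-2}$, the following hold for every $i$:
$$\Delta_i\le3\ln(1+\mathcal F_i)+3\ln M,\qquad \sum_{j\ne i}\ln\Lambda_{G,j}\ge-3\ln M,\qquad |n_i|^2\le C\ell.$$
The first follows from Eq. (2.4) and Markov's inequality. The second follows in the same way from $E_G\prod_{j\ne i}\Lambda_{G,j}^{-1}=1$. The third is a Gaussian tail bound.

If also $Y_G\le t+u\le L+M^{5/2}$, the first two inequalities give $\mathcal F_i\le C(L+M^{5/2})$. Hence $\Delta_i\le C\ell$.

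Define
$$Q=\sum_{i\in\mathcal A}\epsilon_i^2|v_i|^2,\qquad N=Q^{-1/2}\sum_{i\in\mathcal A}\epsilon_iv_i\cdot n_i,\qquad Z=\frac Q2+\sqrt Q\,N+\sum_{i\notin\mathcal A}\ln\Lambda_{G,i}.$$
Then $Y_G-Z=\sum_{i\in\mathcal A}(|n_i|^2/2-\Delta_i)$. On the events just described, $Z$ must therefore lie in a fixed interval of length $u+Cm\ell$.

The variable $N$ is standard normal. It is independent of all source parameters and of the noise outside $\mathcal A$. Condition on $N$, on all ellipticities and marks, and on the signals and noise outside $\mathcal A$. By Eq. (2.2), the terms of $Q$ remain independent. Each is at least $(k-1)^2/4$ and has density at most $4/(k-1)^2$.

Bobkov and Chistyakov [18, Theorem 1] proved that a sum of $m$ independent variables with densities at most $d$ has density at most $d\sqrt{e/m}$. So $Q$ has density at most $Ck^{-5/2}$.

Except with probability $Ce^{-ck^3}$, we have $|N|\le\sqrt m\,(k-1)/4$. Then $\partial Z/\partial Q\ge1/4$ on the whole range of $Q$, and $Z$ has conditional density at most $Ck^{-5/2}$. All the exceptional probabilities are at most $Ck^{-3/2}$, which completes the proof. ∎

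### D. Proof of the main bound

The number of pulsars with $\epsilon_ia_i\ge k$ is a sum of independent indicators with mean at most $k$. Its exponential has mean at most $e^{2k}$. It is therefore below $2k+2\ell$, except with probability $e^{-2\ell}$.

Apart from another event of probability $e^{-2\ell}$, every other pulsar has $|x_i|\le k+C\sqrt\ell$. Thus $H\le C(k+\ell)$, and Lemma 1 gives $y_H\le L+C\ell^4k$.

Since $\mathcal S\ge Y_G$ for all data,
$$\Pi_{\mathcal S}(G)\ge P_G(Y_G>L+C\ell^4k)-2e^{-2\ell}.$$
Subtracting this from Eq. (2.3), with $t=L-2\ell$, gives
$$\Pi_*(G)-\Pi_{\mathcal S}(G)\le P_G(L-2\ell<Y_G\le L+C\ell^4k)+3(ML)^{-2}.$$
Lemma 2 bounds the right side by $C\ell^4k/\sqrt L$; this bound is trivial if $\ell>L/4$. Lemma 3 bounds it by $C\ell^4k^{-3/2}$. Finally,
$$\min\big(kL^{-1/2},\,k^{-3/2}\big)\le L^{-3/10}.$$
This proves Theorem 1. ∎

### E. No test has a better exponent

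**Theorem 2.** *There is a sequence of catalogs and FA probabilities, with $L\to\infty$ and $\ell=O(\ln L)$, for which the following holds. Every test with FA probability at most $e^{-L}$ has detection probability at most $\Pi_*(G)-cL^{-3/10}$ for some $G$.*

*Proof.* For a large integer $k$, take $M=k^5$ pulsars with $w_1=w_2=1/2$. For $\theta\in\{0,1\}^k$ set
$$G_\theta=\Big(1-\frac kM\Big)\delta_1+\frac1M\sum_{j=1}^k\delta_{\epsilon_{j\theta_j}},\qquad\epsilon_{jb}=K(2k+2j+b).$$
Here $\delta_\epsilon$ is a point mass and $K$ is a constant chosen below. We call a pulsar *loud* if its ellipticity is not 1.

Draw $\theta$ uniformly, and let $P$ be the joint law of $\theta$ and the data. Write $Y=Y_{G_\theta}$ and $\bar Y=\ln\big(2^{-k}\sum_{\theta'}e^{Y_{G_{\theta'}}}\big)$.

*Step 1: $Y$ often exceeds $\bar Y$ by $0.01k$.* Split $\mathbb R^4$ into its right and left circular-polarization planes [19]. The components of $v$ have lengths $|v_{R,L}|=(1\pm\eta)^2/4$. The estimator
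$$\hat\epsilon(x)=\big(|x_R|^{1/2}+|x_L|^{1/2}\big)^2\le3|x|$$
therefore satisfies $\hat\epsilon(\epsilon v)=\epsilon$.

This function is homogeneous of degree one, and smooth near $v$ when $|\eta|<1$. So $\hat\epsilon(\epsilon v+n)-\epsilon$ converges almost surely to a finite random variable as $\epsilon\to\infty$. Choose $K$ so that, for large $k$, a loud pulsar has error at least $K/2$ with probability at most $0.005$.

Guess $\theta_j=1$ exactly when some estimate lies within $K/2$ of $\epsilon_{j1}$. A wrong guess has one of three causes.

* We have $\theta_j=1$ but no pulsar drew $\epsilon_{j1}$. This has probability at most $1/(2e)<0.185$.
* A loud pulsar was misestimated. Each such pulsar causes at most two wrong guesses.
* A pulsar with $\epsilon=1$ has $\hat\epsilon>kK$. The expected number of these tends to zero.

The expected number of wrong guesses is thus at most $0.2k$. With probability at least $1/2$, there are fewer than $0.4k$.

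If $\theta$ were independent of the data, this last event would have probability at most $e^{-0.02k}$, by Hoeffding's inequality [20]. The density of $P$ relative to that independent law is $e^{Y-\bar Y}$. Hence
$$P(Y-\bar Y>0.01k)\ge\tfrac12-e^{-0.01k}. \tag{3.4}$$

*Step 2: $Y$ lies in a window of width $O(k^{5/2})$.* Each term $\ln\Lambda_{G_\theta,i}$ is at most $\mathcal F_i$, and is below $-s$ with probability at most $e^{-s}$. Also $E\mathcal F_i^2\le C(1+k^5/M)\le C$. Therefore $\mathrm{Var}(Y|\theta)\le Ck^5$.

Let $\mathcal D(\epsilon)$ be the Kullback–Leibler divergence from noise of one pulsar with ellipticity $\epsilon$. Its mean $\mathcal F$ is $2+\epsilon^2/5$. Equation (2.4), Jensen's inequality and $\Lambda\le e^{\mathcal F}$ give $\mathcal D(\epsilon_{jb})=\epsilon_{jb}^2/5+O(\ln k)$.

The divergence of a mixture differs from the average divergence by at most the entropy of its weights. Here that entropy is $O(k\ln k/M)$. Consequently
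$$E(Y|\theta)=(M-k)\mathcal D(1)+\tfrac15\sum_j\epsilon_{j\theta_j}^2+O(k\ln k)=\mu_k+O(k^2).$$
The number $\mu_k$ is independent of $\theta$, and is of order $k^5$ because $\mathcal D(1)>0$.

By Chebyshev's inequality and Eq. (3.4), there is a constant $C_1$ such that
$$|Y-\mu_k|\le C_1k^{5/2}\quad\text{and}\quad Y-\bar Y>0.01k \tag{3.5}$$
hold together with probability at least $1/3$.

*Step 3: choice of $L$.* Put $s=3\ln k$. For each $\theta$, the test $Y>L$ has FA probability at most $e^{-L}$. As in Eq. (2.3), any single test has $\theta$-averaged detection probability at most $P(\bar Y>L-s)+k^{-3}$. Its worst-case loss is therefore at least $g(L)-k^{-3}$, where
$$g(L)=P(Y>L)-P(\bar Y+s>L).$$

Let $I=[\mu_k-2C_1k^{5/2},\,\mu_k+2C_1k^{5/2}]$, and let $\pi_I$ be the projection onto $I$. Then
$$\int_Ig(L)\,dL=E\big[\pi_I(Y)-\pi_I(\bar Y+s)\big].$$
The bracket is at least $0.01k-s$ on the event (3.5). It is at least $-2s$ when $\bar Y\le Y+s$, and this fails with probability at most $k^{-3}$, since $Ee^{\bar Y-Y}=1$. It is always at least $-|I|$.

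The integral is thus at least $ck$, and some $L\in I$ has $g(L)\ge ck^{-3/2}$. This $L$ is of order $k^5$, which proves the theorem. ∎

## IV. Implications for Collection Searches

In this section $L\to\infty$, and $w_1=w_2$ for every pulsar. A search *succeeds* if its detection probability tends to 1, and *fails* if it tends to 0. The symbols $O_P$ and $o_P$ denote orders in probability.

### A. Uniform 2-D pulsar distribution

In a uniform disk, the $i$th nearest pulsar is at a distance proportional to $\sqrt i$. We therefore take $a_i^2=T/i$, where $T$ is the observing time in suitable units. A fraction $p$ of the pulsars are deformed:
$$G=(1-p)\delta_0+p\delta_1,\qquad p=L^{-\gamma},\qquad M=\lceil L/p\rceil,\qquad\tau=pT.$$
The exponent $\gamma\ge0$ is fixed. The case $\gamma=0$ is a disk of equally deformed stars. Here $\ell=O(\ln L)$, so Theorem 1 applies with vanishing loss.

**Theorem 3.** *Fix $\delta>0$.*

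*(a) The $\mathcal S$ test succeeds if $\tau\ge(5+\delta)L/\ln L$. Every test fails if $\tau\le(5-\delta)L/\ln L$.*

*(b) If $\tau=o(L)$, the probability that any $\mathcal F_i$ crosses its own single-source threshold tends to zero.*

*Proof.* Let $m=1/(p\ln L)$. With probability at least $1-1/\ln L$, no pulsar with $i\le m$ is deformed.

For $L/\ln^2L\le n\le L+1$, put $\rho_n^2=\sum_{i\le n/p}\epsilon_i^2|v_i|^2$. The terms with $i>m$ have total mean $\frac25\tau[\ln L+O(\ln\ln L)]$. Their total variance is at most $pT^2\sum_{i>m}i^{-2}\le2\tau^2\ln L$. Hence
$$\rho_n^2=\big(\tfrac25+o_P(1)\big)\,\tau\ln L. \tag{4.1}$$

Even if all the signals were known exactly, no test could have detection probability above $\Phi(\rho_{pM}-z)$. Here $z=\Phi^{-1}(1-\alpha)\sim\sqrt{2L}$. With Eq. (4.1), this proves the second half of (a).

For the first half, take $n=L/\ln^2L$ and
$$V=\prod_{i\le n/p}\Big[1-\frac p2+\frac p2\,U(\mathcal F_i)\Big].$$
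By Eq. (2.4), $E_0V=1$. The test $\ln V>L$ therefore has FA probability at most $\alpha$.

The undeformed pulsars contribute at least $-n$ to $\ln V$. There are $O_P(n)$ deformed ones, and each contributes at least
$$\mathcal F_i-3\ln(1+\mathcal F_i)+\ln p\ \ge\ (1-1/\ln L)\,\mathcal F_i-O(\ln L).$$
Their $\mathcal F_i$ add to at least $(\rho_n+N)^2/2$, where $N$ is standard normal. So
$$\ln V\ge\big(\tfrac15+o_P(1)\big)\tau\ln L-o_P(L).$$
This test succeeds, and by Theorem 1 so does the $\mathcal S$ test.

For (b), the nearest deformed pulsar has index above $\kappa/p$ with probability at least $1-\kappa$, for any $\kappa>0$. Hence $\max_i|x_i|=O_P(\sqrt\tau+\sqrt{\ln M})$. The single-source threshold on $|x_i|$ exceeds $\sqrt{2L}$, which proves (b). ∎

The ratio $T_{coll}/T_1$ considered by CS therefore tends to zero at least as fast as $1/\ln L$. Their estimate of order unity was made at a 1% FA probability and does not persist as $\alpha\to0$.

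### B. Example: weighted sums and hierarchical searches

We now compare with two classes of statistic, each used with a threshold of FA probability at most $\alpha$.

* **Weighted sums** are $\sum_ix_i^{\mathsf T}W_ix_i$, with any fixed positive semidefinite matrices $W_i$, not all zero. They include the CS sum over any preselected subset, the weights of [5], and sums of the statistic of [6].
* **Hierarchical Bayes factors** are $\int e^{Y_{G_\mu}}d\nu(\mu)$. Here $G_\mu$ is exponential or half-Gaussian with scale $\mu$, and $\nu$ is any prior. This is the statistic of [7] for known distances and Gaussian noise.

**Theorem 4.** *In the disk of Sec. IV A, let $\gamma>5$ and $1\le b<(\gamma-1)/4$. If $\tau\le L^b$, every weighted sum and every such hierarchical Bayes factor fails.*

These methods thus need a time longer than that of the $\mathcal S$ test by a power of $L$.

*Proof.* Introduce the slightly inflated noise $x_i'=(1+M^{-1/2})n_i$, and put $\sigma^2=(1+M^{-1/2})^2$. Its likelihood ratio against pure noise has second moment $[\sigma^2(2-\sigma^2)]^{-2M}=O(1)$. By the Cauchy–Schwarz inequality, any test fires on $x'$ with probability $O(\sqrt\alpha)$.

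It suffices to show that each statistic is no larger at $x$ than at $x'$, with probability tending to 1. As before, we may assume that no pulsar with $i\le m$ is deformed.

*Weighted sums.* Let $\omega=\sum_i\mathrm{tr}\,W_i$ and $Q=\sum_in_i^{\mathsf T}W_in_i$. Inflation raises the statistic above $Q$ by at least $2M^{-1/2}Q$. For $\kappa>0$,
$$P(Q\le\kappa\omega)\le e\,Ee^{-Q/(\kappa\omega)}\le e\,(1+2/\kappa)^{-1/2}.$$
So $Q\ge\omega/\ln L$ with probability tending to 1.

The signals raise the statistic above $Q$ by at most the sum of $x_i^{\mathsf T}W_ix_i$ over deformed pulsars with $i>m$. This sum has mean at most $Cp(1+\tau\ln L)\omega$. That is $o(M^{-1/2}\omega/\ln L)$, as required.

*Hierarchical Bayes factors.* Consider one pulsar with $a=1$, so that $1/8\le|v|^2\le1$ and $Evv^{\mathsf T}$ is $1/10$ times the identity. Let $\Lambda_s(x)$ be its likelihood ratio for prior scale $s$. Put $f_s(x)=\ln[\Lambda_s(x)/\Lambda_s(0)]$ and $\lambda=\min(s,1)$. The function $f_s$ is convex and even, and $f_s(0)=0$. We claim that
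$$f_s(x)\ge c\lambda^2\ \text{ for }|x|\ge1,\qquad 0\le f_s(x)\le C\lambda^2(1+|x|)^4\ \text{ for all }x. \tag{4.2}$$

Indeed, $e^{f_s(x)}$ is the mean of $\cosh(\epsilon x\cdot v)$ under the prior reweighted by $e^{-\epsilon^2|v|^2/2}$. The normalization $\Lambda_s(0)$ lies between $c\lambda/s$ and $C\lambda/s$. Relative to $d\epsilon$ times the law of $v$, the reweighted density is therefore at least $c/\lambda$ for $\epsilon\le\lambda$. It is everywhere at most $(C/\lambda)e^{-\epsilon/s-\epsilon^2/16}$.

The lower bound in Eq. (4.2) now follows from $\cosh u\ge1+u^2/2$. For the upper bound there are two cases.

* If $s(1+|x|)\le1/2$, the inequality $\cosh u-1\le u^2e^{|u|}$ gives $f_s\le Cs^2|x|^2$.
* Otherwise $\lambda(1+|x|)\ge1/2$. The inequality $\epsilon|x|\le8|x|^2+\epsilon^2/32$ gives $f_s\le C(1+|x|)^2\le4C\lambda^2(1+|x|)^4$.

Pulsar $i$ has scale $s=\mu\sqrt{T/i}$, which decreases with $i$. By convexity, inflation raises $f_s(n_i)$ by at least $M^{-1/2}f_s(n_i)$. Equation (4.2) then gives
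$$Y_{G_\mu}(x')-Y_{G_\mu}(x)\ge\min\!\Big(\frac{\mu^2T}{m},1\Big)\Big[cM^{-1/2}\,\#\{i\le m:|n_i|\ge1\}-C\!\!\sum_{\substack{i>m\\ \text{deformed}}}\!\!(1+|x_i|)^4\Big].$$
With probability tending to 1, the first term in the bracket is at least $cL^{(\gamma-1)/2}/\ln L$. The second has mean at most $C(L+\tau^2\ln L)$, which is of smaller order.

The bracket is thus positive with probability tending to 1. It does not depend on $\mu$, so the comparison survives averaging over any $\nu$. ∎

### C. Example: rank truncation

The statistic of [8] is unchanged when the pulsars' data are permuted. Every test with this symmetry fails on the following population, whatever truncation rank it uses.

Take $M=\lceil L^5\rceil$ and $G=\delta_1$. Let $m=\lceil L^2\rceil$ pulsars have $a_i=1$, and let the rest have $a_i=1/M$.

Consider the CS sum over the $m$ near pulsars. The signals raise its mean by $2m/5$, and its variance is $O(m)$. Its threshold exceeds the noise mean by only $O(\sqrt{mL})$. So it succeeds, and by Theorem 1 the $\mathcal S$ test does too.

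A symmetric test has the same detection probability after the pulsars are randomly shuffled. The shuffled likelihood ratio has second moment $Ee^{\zeta\cdot\zeta'}$, where $\zeta$ and $\zeta'$ are independent shuffled signal vectors.

For large $L$ we have $\zeta\cdot\zeta'\le X+1$, where $X$ counts the positions at which both vectors have a near pulsar. This count is hypergeometric, so $Ee^X\le\exp[(e-1)m^2/M]=O(1)$ by [20, Theorem 4]. The Cauchy–Schwarz inequality bounds the detection probability by $O(\sqrt\alpha)$.

## V. Conclusions

A collection search needs no model of the ellipticity distribution in order to be asymptotically optimal. The test (3.2) is within $C\ell^4L^{-3/10}$ of the best possible detection probability for every distribution, and the exponent $3/10$ cannot be improved. In particular, a hierarchical search with exactly the right prior can gain only a vanishing amount over it. The worst-case loss of weighted sums, of the parametric hierarchical searches above, and of rank truncation tends instead to one.

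These results have limits. We assumed Gaussian noise, known distances, isotropic spin axes and one ellipticity distribution common to the collection. The upper and lower bounds differ by a logarithmic factor.

We have also made no attempt to optimize the constants. The FA guarantee holds at every $\alpha$, but Eq. (3.3) is informative only for very large $L$. It gives no numerical sensitivity for a few hundred pulsars at present thresholds. Finding that sensitivity, and evaluating the thresholds $y_h$, requires simulations that we have not performed.
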